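\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofof}[1]{\noindent{\it Proof of
#1.}}{\hfill$\square$\\\mbox{}}

\def\F{{\mathbb{F}}}
\def\free{{\mathcal{F}}}
\def\tr{{\mathrm{Tr}}}

\begin{document}

\title[An elementary bound for the nilpotency index]
{An elementary proof of Domokos's bound for the nilpotency index of nil algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 16R10. Secondary: 16R30, 13A50, 15A72.}
\keywords{nil algebra, matrix invariant, degree bound, leading monomial}

\begin{abstract}
Over an infinite field, the nilpotency index of an $m$-generated nil algebra of nil index $n$ is at most the degree needed to generate the conjugation invariants of $m+1$ matrices of size $n$. Domokos deduced this from the theorems of Donkin and Zubkov on the generators and relations of matrix invariants. A short self-contained proof is given here that uses neither theorem. It rests on a statement about the determinant $\det(I+\sum X_r\otimes T_r)$, which is proved by comparing leading monomials and then applied once to each of the two tuples of matrices.
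\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In what follows $\F$ is an infinite field. The case of interest is positive characteristic, but the characteristic plays no role in the arguments.

Let $\free_m=\F\langle x_1,\dots,x_m\rangle$ be the free unitary associative algebra, and let $\free_m^+$ consist of its elements without constant term. The powers $a^n$ with $a\in\free_m^+$ generate an ideal $I_{n,m}$. By Kaplansky \cite{kaplansky}, this ideal contains all sufficiently long words. We denote by $d_{\F}(n,m)$ the least positive integer $d$ such that it contains every word of length $d$. This is the largest nilpotency index of an $m$-generated algebra satisfying the identity $x^n=0$.

On the commutative side, let $X=(X_1,\dots,X_m)$ be a tuple of generic $n\times n$ matrices $X_r=(x_{uv}(r))$. The polynomials in their entries that are unchanged when all the $X_r$ are conjugated by the same element of $GL_n(\F)$ form a finitely generated graded algebra $R_{n,m}$. Let $\beta_{\F}(n,m)$ be the least positive integer $d$ for which $R_{n,m}$ has a system of generators of degree at most $d$. The purpose of this note is to give an elementary proof of the main theorem of \cite{domokos}:

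\begin{theorem}\label{thm:main} (Domokos \cite{domokos})
For all positive integers $n$ and $m$,
\[d_{\F}(n,m)\le \beta_{\F}(n,m+1).\]
\end{theorem}

Derksen and Makam \cite[Theorem 1.4]{derksen_makam} showed that $\beta_{\F}(n,m)\le (m+1)n^4$. Quoting their result, one obtains the polynomial bound of \cite{domokos}:

\begin{corollary}\label{cor:nilbound}
For all positive integers $n$ and $m$,
\[d_{\F}(n,m)\le (m+2)n^4.\]
\end{corollary}

The proof of Theorem~\ref{thm:main} in \cite{domokos} needs Donkin's generators of $R_{n,m}$ \cite{donkin} and Zubkov's description of the identities of matrices with forms \cite{zubkov}. Both were obtained from the theory of modules with a good filtration, and a self-contained account of them is the subject of the book \cite{deconcini_procesi}. The proof below uses only linear algebra and division of polynomials. It requires no presentation of $R_{n,m}$ and no representation theory.

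The idea is to let the size of the matrices vary. A word of length $d$ outside $I_{n,m}$ gives a non-zero invariant $f$ of $m+1$ large matrices, homogeneous of degree $d+1$ and additive on direct sums. The identity $x^n=0$ forces $f$ to have degree at most $n$ in each row. In Section~\ref{sec:rows} we show that an invariant with this last property is a linear combination of determinants $\det(I+\sum B_r\otimes T_r)$, with $B_r$ of size $n$. In Section~\ref{sec:upper} we take the same linear combination of the evaluations at the tuples $(B_r)$. This is a linear form on $R_{n,m+1}$, and it detects a generator of degree $d+1$.

\begin{remark}\label{remark:earlier}
The statement proved in Section~\ref{sec:rows} is a dehomogenized form of the determinantal description of quiver semi-invariants, for the generalized Kronecker quiver. That description is due to Derksen and Weyman \cite{derksen_weyman}, Domokos and Zubkov \cite{domokos_zubkov}, and, in characteristic zero, Schofield and Van den Bergh \cite{schofield_vandenbergh}.

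The work closest to our proof of it is that of Heuberger and Kalashnikov \cite{heuberger_kalashnikov} (see also \cite{kalashnikov}). Over $\mathbb{C}$ they identify the leading monomials of Kronecker semi-invariants with semistandard linked pairs of tableaux. The inequalities \eqref{eq:standard} are their semistandardness condition, and Lemmas~\ref{lemma:leading} and \ref{lemma:coefficient} are analogues of their result for conjugation invariants. For us it is essential that the leading coefficient in Lemma~\ref{lemma:coefficient} is $\pm1$. The order reversing matching used in that lemma is modelled on the pictures of Zelevinsky \cite{zelevinsky}. Coefficients of a determinant with prescribed leading monomials were used earlier by Howe, Tan and Willenbring \cite{howe_tan_willenbring}.
\end{remark}

\begin{remark}
As in \cite{domokos}, a word is encoded by the trace of its product with one extra matrix, a device familiar from the work of Razmyslov \cite{razmyslov} and Procesi \cite{procesi} in characteristic zero. Reading one determinant as an invariant of either of two tuples is the principle behind the reciprocity in \cite{derksen_weyman}. None of the results mentioned in these two remarks is assumed below.
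\end{remark}

\section{Invariants of bounded row degree}\label{sec:rows}

Besides $X$, take a tuple $T=(T_1,\dots,T_m)$ of generic $k\times k$ matrices $T_r=(t_{ij}(r))$, and view $R_{k,m}$ as an algebra of polynomials in their entries. Set
\[Z=I+\sum_{r=1}^m X_r\otimes T_r,\qquad \Delta(X,T)=\det Z.\]
The entry of $Z$ in row $(u,i)$ and column $(v,j)$ is $\delta_{uv}\delta_{ij}+\sum_r x_{uv}(r)t_{ij}(r)$. Conjugating either tuple does not change $\Delta$. Moreover, for tuples of any sizes,
\begin{equation}\label{eq:delta}
\begin{gathered}
\Delta(X,T)=\Delta(T,X),\qquad \Delta(0,T)=1,\\
\Delta(X,S\oplus S')=\Delta(X,S)\Delta(X,S'),
\end{gathered}
\end{equation}
where $S\oplus S'$ is the tuple of block diagonal matrices $\mathrm{diag}(S_r,S'_r)$.

The \emph{$i$th row} of $T$ is the set of variables $t_{ij}(r)$ with $j$ and $r$ arbitrary, and the \emph{$j$th column} is defined similarly. A polynomial has \emph{row degree at most $n$} if, for every $i$, its total degree in the $i$th row is at most $n$.

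\begin{proposition}\label{prop:span}
Every $f\in R_{k,m}$ of row degree at most $n$ is a linear combination of polynomials $\Delta(B,T)$ with $B\in(\F^{n\times n})^m$.
\end{proposition}

List the variables $t_{ij}(r)$ in the lexicographic order of the triples $(r,i,j)$. Declare earlier variables to be larger, and compare monomials lexicographically. For a monomial $\mu=\prod t_{ij}(r)^{e_{ij}(r)}$ put
\[a_{ij}(r)=\sum_{(r',j')<(r,j)}e_{ij'}(r'),\qquad
b_{ij}(r)=\sum_{(r',i')<(r,i)}e_{i'j}(r'),\]
where pairs are also ordered lexicographically. These are the degrees of $\mu$ in the variables that precede $t_{ij}(r)$ in its row and in its column, respectively. We call $\mu$ \emph{standard} if
\begin{equation}\label{eq:standard}
\begin{aligned}
a_{i+1,j}(r)+e_{i+1,j}(r)&\le a_{ij}(r) &&(i<k),\\
b_{i,j+1}(r)+e_{i,j+1}(r)&\le b_{ij}(r) &&(j<k)
\end{aligned}
\end{equation}
for all $r,i,j$. We shall see that the leading monomial of an invariant is standard, and that it can be removed by subtracting a multiple of a coefficient of $\Delta$.

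\begin{lemma}\label{lemma:shift}
Let $g\in\F[z_1,\dots,z_N]$ be non-zero, of degree at most $d_l$ in $z_l$ for each $l$. There is a $c\in\F$ such that the lexicographically smallest exponent vector $(\varepsilon_1,\dots,\varepsilon_N)$ occurring in $g(z_1+c,\dots,z_N+c)$ satisfies
\[\varepsilon_l\le\sum_{h<l}(d_h-2\varepsilon_h)\qquad(l=1,\dots,N).\]
\end{lemma}

\begin{proof}
Put $g_1=g$ and $\varepsilon_1=0$. For $l=2,\dots,N$ let $(z_l-z_1)^{\varepsilon_l}$ be the highest power of $z_l-z_1$ dividing $g_{l-1}$. Divide by it and then set $z_l=z_1$, obtaining a non-zero polynomial $g_l\in\F[z_1,z_{l+1},\dots,z_N]$. The division lowers the degrees in both $z_1$ and $z_l$ by $\varepsilon_l$, so $\deg_{z_1}g_l\le \deg_{z_1}g_{l-1}+d_l-2\varepsilon_l$. Hence
\[\varepsilon_l\le\deg_{z_1}g_{l-1}\le\sum_{h<l}(d_h-2\varepsilon_h).\]
Choose $c$ with $g_N(c)\ne0$. We have
\[g_{l-1}(c,z_l+c,\dots,z_N+c)\equiv z_l^{\varepsilon_l}g_l(c,z_{l+1}+c,\dots,z_N+c)
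\pmod{z_l^{\varepsilon_l+1}}.\]
By descending induction on $l$, the smallest exponent vector in $g(c,z_2+c,\dots,z_N+c)$ is $(\varepsilon_2,\dots,\varepsilon_N)$. Therefore the smallest one in $g(z_1+c,\dots,z_N+c)$ is $(0,\varepsilon_2,\dots,\varepsilon_N)$.
\end{proof}

\begin{lemma}\label{lemma:leading}
The leading monomial $\mu$ of a non-zero $f\in R_{k,m}$ is standard.
\end{lemma}

\begin{proof}
Fix $i<k$ and let $U=I+cE_{i+1,i}$, where $c\in\F$ and $E_{i+1,i}$ is a matrix unit. Passing from $T$ to $TU=(T_1U,\dots,T_mU)$ adds to certain variables a multiple of a smaller variable, so $f(TU)$ has leading monomial $\mu$. By invariance $f(UT)=f(TU)$. Thus $f(UT)$ has leading monomial $\mu$ for every $c$.

Denote the pairs $(t_{ij}(r),t_{i+1,j}(r))$, listed in the order of $(r,j)$, by $(y_1,z_1),\dots,(y_N,z_N)$. Then $f(UT)$ arises from $f$ by the substitution $z_l\mapsto z_l+cy_l$. Let $d_l$ be the degree of $\mu$ in the $l$th pair. Consider the monomials that have degree $d_l$ in the $l$th pair for every $l$, and agree with $\mu$ in all other variables. The substitution preserves their span, and also the span of the remaining monomials. Among them, a larger monomial has a lexicographically smaller vector of $z$-exponents, because $y_1>y_2>\cdots$ and $y_l>z_l$.

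Take the part of $f$ involving these monomials, and set all variables other than the $z_l$ equal to $1$. This gives a non-zero polynomial $g$. The same operation applied to $f(UT)$ gives $g(z_1+c,\dots,z_N+c)$. So for every $c$, the smallest exponent vector of the latter polynomial is the vector $(\varepsilon_1,\dots,\varepsilon_N)$ of $z$-exponents of $\mu$. Lemma~\ref{lemma:shift} yields
\[\varepsilon_1+\dots+\varepsilon_l\le(d_1-\varepsilon_1)+\dots+(d_{l-1}-\varepsilon_{l-1}),\]
which is the first line of \eqref{eq:standard}.

For the second line take $U=I+cE_{j,j+1}$ and exchange the roles of $UT$ and $TU$. The same argument applies to the pairs $(t_{ij}(r),t_{i,j+1}(r))$, listed in the order of $(r,i)$.
\end{proof}

For a monomial $\mu$ define
\[\Gamma_{ij}(r)=\{(a+h,\ b+e+1-h)\mid h=1,\dots,e\},\]
where $a=a_{ij}(r)$, $b=b_{ij}(r)$ and $e=e_{ij}(r)$. This set matches $a+1,\dots,a+e$ with $b+1,\dots,b+e$ in reverse order.

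\begin{lemma}\label{lemma:antidiagonal}
Let $\mu$ be standard, $(i',j')\ge(i,j)$ and $(u,v)\in\Gamma_{i'j'}(r)$. If $u>a_{ij}(r)$ and $v>b_{ij}(r)$, then
\[u+v\le a_{ij}(r)+b_{ij}(r)+e_{ij}(r)+1.\]
\end{lemma}

\begin{proof}
We omit $r$ from the notation. By definition $a_{i,j+1}=a_{ij}+e_{ij}$ and $b_{i+1,j}=b_{ij}+e_{ij}$. Together with \eqref{eq:standard}, this shows that $a$ does not increase when its pair of indices is changed by $(1,1)$, $(1,0)$ or $(0,-1)$. Likewise, $b$ does not increase under the steps $(1,1)$, $(0,1)$ and $(-1,0)$.

Put $p=i'-i\ge0$ and $q=j'-j$. If $q<p$, then $p\ge1$, and
\[u\le a_{i'j'}+e_{i'j'}\le a_{i'-1,j'}\le a_{ij},\]
contrary to assumption. If $q>p$, we get the contradiction
\[v\le b_{i'j'}+e_{i'j'}\le b_{i',j'-1}\le b_{ij}.\]
So $p=q$. For $p=0$ the claim holds with equality. For $p\ge1$ we have $a_{i'j'}\le a_{ij}$ and
\[b_{i'j'}+e_{i'j'}\le b_{i',j'-1}\le b_{i+1,j}=b_{ij}+e_{ij}.\]
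The claim follows, as $u+v=a_{i'j'}+b_{i'j'}+e_{i'j'}+1$.
\end{proof}

Write $\Delta(X,T)=\sum_\xi \xi\,\Delta_\xi(T)$, where $\xi$ runs over the monomials in the entries of $X$.

\begin{lemma}\label{lemma:coefficient}
Let $\mu$ be a standard monomial that has, for every $i$, the same degree $\lambda_i\le n$ in the $i$th row and in the $i$th column. Then some $\Delta_\xi$ has leading term $\pm\mu$.
\end{lemma}

\begin{proof}
Denote by $[r;u,i;v,j]$ the summand $x_{uv}(r)t_{ij}(r)$ in row $(u,i)$ and column $(v,j)$ of $Z$, and call it a \emph{factor belonging to} $t_{ij}(r)$. The only other summands in the entries of $Z$ are the $1$'s on the diagonal. So the terms in the full expansion of $\det Z$ correspond bijectively to the sets of factors that lie in distinct rows and distinct columns, and whose set of row indices equals their set of column indices. Up to sign, the term is the product of its factors.

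Let $P_0$ consist of all $[r;u,i;v,j]$ with $(u,v)\in\Gamma_{ij}(r)$. These factors occupy each row $(u,i)$ with $u\le\lambda_i$ and each column $(v,j)$ with $v\le\lambda_j$ exactly once, and they occupy no others. Hence $P_0$ gives a term $\pm\xi\mu$, for some monomial $\xi$ in the entries of $X$. It suffices to show that a set $P$ giving a term $\pm\xi\nu$ with $\nu\ge\mu$ must equal $P_0$.

We go through the variables of $T$ in order. Suppose that $P$ and $P_0$ have the same factors belonging to each variable that precedes $t_{ij}(r)$, and call these the \emph{old} factors. Abbreviate $a_{ij}(r),b_{ij}(r),e_{ij}(r)$ to $a,b,e$. Since $\nu\ge\mu$, the number $e'$ of factors in $P$ belonging to $t_{ij}(r)$ is at least $e$. If $e'=0$ there is nothing to prove, so let $[r;u,i;v,j]$ be any one of them.

The old factors occupy the rows $(1,i),\dots,(a,i)$ and the columns $(1,j),\dots,(b,j)$, so $u>a$ and $v>b$. Furthermore, $x_{uv}(r)$ still divides $\xi$ after the contributions of the old factors are cancelled. It therefore occurs in a factor of $P_0$ that is not old, which means that $(u,v)\in\Gamma_{i'j'}(r)$ for some $(i',j')\ge(i,j)$. By Lemma~\ref{lemma:antidiagonal}, $u+v\le a+b+e+1$.

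Now sum over these $e'$ factors. Their indices $u$ are distinct and exceed $a$, and their indices $v$ are distinct and exceed $b$. Thus
\[e'(a+b+e'+1)\le\sum(u+v)\le e'(a+b+e+1).\]
As $e'\ge e$, equality holds throughout. So $e'=e$, the indices $u$ are $a+1,\dots,a+e$, and $u+v=a+b+e+1$ for each factor. Hence $P$ and $P_0$ also have the same factors belonging to $t_{ij}(r)$, which completes the induction.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:span}}
Every $\Delta_\xi$ lies in $R_{k,m}$. It has row degree at most $n$, because the $i$th row of $T$ appears in only $n$ rows of $Z$.

Let $f\ne0$ be as in the statement, with leading monomial $\mu$. Invariance under diagonal matrices shows that $\mu$ has the same degree in the $i$th row as in the $i$th column. By Lemmas~\ref{lemma:leading} and \ref{lemma:coefficient}, subtracting a multiple of some $\Delta_\xi$ from $f$ gives either zero or an invariant of row degree at most $n$ with a smaller leading monomial. The monomials are well ordered, so $f$ is a linear combination of the $\Delta_\xi$. Finally, since $\F$ is infinite, the coefficients $\Delta_\xi(T)$ span the same space as the specializations $\Delta(B,T)$.
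\end{proofof}

\section{Upper bound}\label{sec:upper}

From now on tuples have $m+1$ members. Fix a positive integer $d$ and a linear form $\varphi:\free_m\to\F$ vanishing on $I_{n,m}$. For a tuple $T$ of square matrices of any common size, put
\begin{equation}\label{eq:f}
f(T)=\sum_{r_1,\dots,r_d=1}^m\varphi(x_{r_1}\cdots x_{r_d})\,
\tr(T_{r_1}\cdots T_{r_d}T_{m+1}).
\end{equation}
This is a homogeneous invariant of degree $d+1$, and
\begin{equation}\label{eq:additive}
f(S\oplus S')=f(S)+f(S').
\end{equation}

\begin{lemma}\label{lemma:nil}
For every $k$, the invariant $f\in R_{k,m+1}$ has row degree at most $n$.
\end{lemma}

\begin{proof}
Fix $i$ and $s>n$, and let $f_s$ be the component of $f$ of degree $s$ in the $i$th row. It is enough to show that $f_s$ vanishes whenever the $t_{jl}(r)$ are given values in $\F$. Set
\[z_{jl}=\sum_{r=1}^m t_{jl}(r)x_r\in\free_m^+.\]
A \emph{walk} of length $h\ge0$ is a sequence $(j_0,\dots,j_h)$ in $\{1,\dots,k\}$, and its \emph{weight} is $z_{j_0j_1}\cdots z_{j_{h-1}j_h}$. Expanding the traces in \eqref{eq:f} gives
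\[f_s=\sum_{j,l}t_{lj}(m+1)\,\varphi(w_{jl}),\]
where $w_{jl}$ is the total weight of the walks of length $d$ from $j$ to $l$ with exactly $s$ terms equal to $i$.

Cut each such walk at its visits to $i$. This shows that $w_{jl}$ is the degree $d$ component of $p\,q^{s-1}p'$, where $p$, $q$ and $p'$ are the total weights of the following walks of length at most $d$:
\begin{itemize}
\item for $p$, the walks from $j$ to $i$ that meet $i$ only at the end;
\item for $q$, the walks of positive length from $i$ to $i$ that meet $i$ only at the two ends;
\item for $p'$, the walks from $i$ to $l$ that meet $i$ only at the start.
\end{itemize}
Since $q\in\free_m^+$ and $s-1\ge n$, we have $p\,q^{s-1}p'\in I_{n,m}$. The ideal $I_{n,m}$ is graded, because it is stable under the substitutions $x_r\mapsto cx_r$ and $\F$ is infinite. Hence $w_{jl}\in I_{n,m}$, and $f_s=0$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
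Take $d=\beta_{\F}(n,m+1)$, and suppose that some word $w=x_{i_1}\cdots x_{i_d}$ is not in $I_{n,m}$. Choose $\varphi$ as above with $\varphi(w)=1$, and consider $f$ on matrices of size $2d$. It is non-zero. Indeed, at the tuple
\[S_r=\sum_{l:\,i_l=r}E_{l,l+1}\quad(r=1,\dots,m),\qquad S_{m+1}=E_{d+1,1},\]
only the word $w$ contributes to \eqref{eq:f}, and the value is $1$.

By Lemma~\ref{lemma:nil} and Proposition~\ref{prop:span}, there are finitely many scalars $c_\alpha$ and tuples $B_\alpha$ of $n\times n$ matrices such that
\begin{equation}\label{eq:expansion}
f(T)=\sum_\alpha c_\alpha\Delta(B_\alpha,T).
\end{equation}
Define a linear form $\Phi$ on $R_{n,m+1}$ by $\Phi(g)=\sum_\alpha c_\alpha g(B_\alpha)$. Then $\Phi(\Delta(X,S))=f(S)$ for every tuple $S$ of $2d\times 2d$ matrices over $\F$.

Let $g,h\in R_{n,m+1}$ be homogeneous, with degrees between $1$ and $d$. Both have row degree at most $d$. We apply Proposition~\ref{prop:span} again, now with $(n,d)$ in place of $(k,n)$. By the symmetry in \eqref{eq:delta} it gives
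\[g=\sum_\sigma p_\sigma\Delta(X,S_\sigma),\qquad
h=\sum_\tau q_\tau\Delta(X,S'_\tau),\]
with scalars $p_\sigma,q_\tau$ and tuples $S_\sigma,S'_\tau$ of $d\times d$ matrices over $\F$. Setting $X=0$ shows that $\sum p_\sigma=\sum q_\tau=0$. Therefore, by \eqref{eq:delta} and \eqref{eq:additive},
\[\Phi(gh)=\sum_{\sigma,\tau}p_\sigma q_\tau f(S_\sigma\oplus S'_\tau)
=\sum_{\sigma,\tau}p_\sigma q_\tau\bigl(f(S_\sigma)+f(S'_\tau)\bigr)=0.\]
By the choice of $d$, such products span the degree $d+1$ component of $R_{n,m+1}$. So $\Phi$ vanishes on that component.

Let $\Delta^{(d+1)}$ be the part of $\Delta$ of degree $d+1$ in $T$. It also has degree $d+1$ in $X$, and it is invariant under conjugation of $X$. Comparing the parts of degree $d+1$ in \eqref{eq:expansion}, we obtain
\[f(S)=\sum_\alpha c_\alpha\Delta^{(d+1)}(B_\alpha,S)
=\Phi\bigl(\Delta^{(d+1)}(X,S)\bigr)=0\]
for every tuple $S$ of $2d\times2d$ matrices. This contradicts $f\neq0$. Hence all words of length $d$ lie in $I_{n,m}$.
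\end{proofof}

\begin{thebibliography}{99}

\bibitem{deconcini_procesi} C. De Concini and C. Procesi, The Invariant Theory of Matrices, University Lecture Series 69, Amer. Math. Soc., 2017.

\bibitem{derksen_makam} H. Derksen and V. Makam, Generating invariant rings of quivers in arbitrary characteristic, J. Algebra 489 (2017), 435--445.

\bibitem{derksen_weyman} H. Derksen and J. Weyman, Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem{domokos} M. Domokos, Polynomial bound for the nilpotency index of finitely generated nil algebras, Algebra Number Theory 12 (2018), 1233--1242.

\bibitem{domokos_zubkov} M. Domokos and A. N. Zubkov, Semi-invariants of quivers as determinants, Transform. Groups 6 (2001), 9--24.

\bibitem{donkin} S. Donkin, Invariants of several matrices, Invent. Math. 110 (1992), 389--401.

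\bibitem{heuberger_kalashnikov} L. Heuberger and E. Kalashnikov, Quiver semi-invariants and SAGBI bases, arXiv:2312.17224.

\bibitem{howe_tan_willenbring} R. Howe, E.-C. Tan and J. F. Willenbring, A basis for the $GL_n$ tensor product algebra, Adv. Math. 196 (2005), 531--564.

\bibitem{kalashnikov} E. Kalashnikov, A toric degeneration of Kronecker moduli spaces, arXiv:2410.19961.

\bibitem{kaplansky} I. Kaplansky, On a problem of Kurosch and Jacobson, Bull. Amer. Math. Soc. 52 (1946), 496--500.

\bibitem{procesi} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.

\bibitem{razmyslov} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 723--756.

\bibitem{schofield_vandenbergh} A. Schofield and M. Van den Bergh, Semi-invariants of quivers for arbitrary dimension vectors, Indag. Math. 12 (2001), 125--138.

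\bibitem{zelevinsky} A. V. Zelevinsky, A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence, J. Algebra 69 (1981), 82--94.

\bibitem{zubkov} A. N. Zubkov, On a generalization of the Razmyslov--Procesi theorem, Algebra and Logic 35 (1996), 241--254.

\end{thebibliography}

\end{document}
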